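\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Elementary spectral estimates for Schr\"odinger operators\\ with narrowing valleys and potential unbounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds of Exner and Barseghyan on the eigenvalue sums of $-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$ in the plane, $p\ge1$. It rests on a one-dimensional inequality and on counting lattice squares under a hyperbola. The argument bounds each eigenvalue separately, gives explicit constants, and covers all subcritical values of $\lambda$.
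\end{abstract}

\section{Introduction}

A quantum Hamiltonian may have purely discrete spectrum even though Weyl's phase space volume is infinite. The standard example is Simon's operator $-\Delta+|xy|^p$ \cite{Si83a}, where the particle is kept from escaping along the axes by the growing energy of its transverse motion. Exner and Barseghyan \cite{EB12} showed that this energy can even outweigh an unbounded attraction. They studied
\begin{equation}\label{operator}
L_p(\lambda)=-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)},\qquad p\ge1,\quad\lambda\ge0,
\end{equation}
in $L^2(\R^2)$. The potential is continuous and bounded below by $-\lambda(1+x^2+y^2)$, so the operator is essentially self-adjoint on $C_0^\infty(\R^2)$ \cite[Thm.~X.38]{RS}; we use the same symbol for its closure.

The spectrum of \eqref{operator} is discrete for $\lambda$ below a critical value. The main result of \cite{EB12}, Theorems~3.1 and~3.2 there, compares the sum of the lowest $N$ eigenvalues with
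\[
\Phi_p(N):=\frac{N^{(2p+1)/(p+1)}}{(1+\ln^pN)^{1/(p+1)}}\,.
\]
The sum is at most $\widetilde C_p\Phi_p(N)$ for all subcritical $\lambda$, and at least $C_p(1-\alpha\lambda)\Phi_p(N)-c\lambda N$ for $\lambda<\alpha^{-1}$, where $\alpha\approx5.81$ and $c\approx15.51$. (The survey \cite{Ex20} states the result with $\alpha\approx5.24$ and $c\approx15.7$.) The lower bound is derived from a logarithmic Lieb--Thirring inequality for orthonormal systems, and the upper one from Rozenblum's version of the Weyl law. Later, Barseghyan, Exner, Khrabustovskyi and Tater \cite{BEKT16} estimated the Riesz means of order at least $3/2$ for all subcritical $\lambda$, using Neumann bracketing, an analysis of truncated oscillators and a Lieb--Thirring inequality. For $\lambda=0$ the exact eigenvalue asymptotics is due to Simon \cite{Si83b}, who obtained it from the heat trace by a Tauberian theorem.

Our aim is to prove both bounds without any of these results, using only the minimax principle and the lowest Dirichlet and Neumann eigenvalues of a square. The ideas we combine are not new. Extracting a confining potential from the transverse motion is Simon's zero-point argument \cite{Si83a}, and the reduction to $\lambda=0$ by a relative form bound is the first step in \cite{EB12}. Counting squares of side $E^{-1/2}$ at energy $E$ is the method of Fefferman and Phong \cite{Fe83}, applied to $x^2y^2$ in \cite{Si83a}. Our variational argument is closest to that of \cite{DFM21,BFS23}, where the squares are selected by an effective potential, the reciprocal of the solution to $(-\Delta+V)u=1$. The simplification here is that the zero-point argument supplies an explicit effective potential. It controls the negative term in \eqref{operator}, and it cuts the valleys off so that the same lattice count serves for both bounds.

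In Sec.~\ref{s:discrete} we prove the form inequalities and recover the spectral transition from them. Sec.~\ref{s:estimates} contains the main result. We obtain the lower bound with $(\alpha,c)=(4,0)$, and also with $c=15$ and $\alpha^{-1}$ equal to the critical coupling. In the last section we apply the same proof to the horn-shaped region corresponding to $p=\infty$.

\section{Discreteness of the spectrum}\label{s:discrete}

Let $\cD$ be the space of compactly supported Lipschitz functions on $\R^2$. Norms are $L^2$ norms, and integrals without limits extend over the whole space. We put
\[
q:=\frac{2p}{p+2},\qquad V:=|xy|^p,\qquad U:=|x|^q+|y|^q,\qquad Q[u]:=\int\big(|\nabla u|^2+V|u|^2\big).
\]
Since $q<2$, we have $(x^2+y^2)^{q/2}\le U$. The quadratic form $Q_\lambda$ of \eqref{operator} therefore satisfies
\begin{equation}\label{forms}
Q[u]-\lambda\int U|u|^2\le Q_\lambda[u]\le Q[u],\qquad u\in\cD.
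\end{equation}
The critical coupling is the lowest eigenvalue $\gamma_p$ of $-\frac{\D^2}{\D t^2}+|t|^p$ in $L^2(\R)$.

\subsection{The subcritical case}

We begin with the inequality on which the eigenvalue estimates rest.

\begin{lemma}\label{l:basic}
For $u\in\cD$ we have $\int U|u|^2\le4Q[u]$ and $\|u\|^2\le12\,Q[u]$.
\end{lemma}

\begin{proof}
Let $f$ be a compactly supported Lipschitz function on $\R$, and let $a,s>0$. Integrating $(|f|^2)'$ on both sides of a point gives $\sup|f|^2\le\|f\|\|f'\|$, hence
\[
\int_{-a}^a|f|^2\le2a\|f\|\|f'\|\le\tfrac12\|f\|^2+2a^2\|f'\|^2.
\]
Adding $\int_{|t|>a}|f|^2\le a^{-s}\int|t|^s|f|^2$ and rearranging, we get
\begin{equation}\label{1d}
a^{-2}\|f\|^2\le4\|f'\|^2+2a^{-s-2}\int|t|^s|f|^2.
\end{equation}
Take $f=u(\cdot,y)$, $s=p$ and $a=|y|^{-p/(p+2)}$, and integrate over $y\ne0$. The result is
\[
\int|y|^q|u|^2\le4\|\partial_xu\|^2+2\int V|u|^2.
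\]
Adding the same inequality with $x$ and $y$ interchanged proves the first claim. The choice $a=1$, $s=q$ in \eqref{1d} then gives $\|u\|^2\le4\|\partial_xu\|^2+2\int U|u|^2\le12\,Q[u]$.
\end{proof}

This lemma suffices for $\lambda<\frac14$, a range which contains that of the lower bound in \cite{EB12}. The next one is needed only to reach the critical value.

\begin{lemma}\label{l:sharp}
For $u\in\cD$ we have $\int U|u|^2\le\gamma_p^{-1}Q[u]+15\|u\|^2$.
\end{lemma}

\begin{proof}
Inequality \eqref{1d} with $a=1$, $s=p$ and the trial function $(1-|t|)_+$ show that $\frac14\le\gamma_p\le4$. Scaling one variable while the other is fixed gives
\begin{equation}\label{zeropoint}
Q[v]\ge\gamma_p\int|y|^q|v|^2,\qquad Q[v]\ge\gamma_p\int|x|^q|v|^2,\qquad v\in\cD.
\end{equation}
We combine these by IMS localization, cf.\ \cite[Sec.~3.1]{CFKS}. Let $\theta(t):=\min\{(|t|-1)_+,\frac\pi2\}$ and
\[
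\chi_1:=\cos\theta(x),\qquad\chi_2:=\sin\theta(x)\cos\theta(y),\qquad\chi_3:=\sin\theta(x)\sin\theta(y).
\]
Then $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le2$, so by the product rule $\sum Q[\chi_iu]\le Q[u]+2\|u\|^2$. We claim that
\begin{equation}\label{local}
\int(U-7)|\chi_iu|^2\le\gamma_p^{-1}Q[\chi_iu],\qquad i=1,2,3.
\end{equation}
On the support of $\chi_1$ we have $|x|^q\le(1+\frac\pi2)^2<7$, and on that of $\chi_2$ we have $|y|^q<7$. In these two cases \eqref{local} follows from \eqref{zeropoint}. On the support of $\chi_3$ we have $|x|,|y|\ge1$, and therefore
\[
U\le1+|xy|^q\le1+V^{2/3}\le4+\tfrac14V\le4+\gamma_p^{-1}V,
\]
where we used $t^2-\frac14t^3\le\frac{64}{27}<3$ for $t\ge0$. This proves \eqref{local}. It remains to sum over $i$ and to note that $7+2\gamma_p^{-1}\le15$.
\end{proof}

In view of \eqref{forms}, the two lemmas give
\begin{equation}\label{compare}
Q_\lambda[u]\ge(1-\alpha\lambda)Q[u]-c\lambda\|u\|^2\quad\text{for}\quad(\alpha,c)=(4,0)\ \text{ and }\ (\alpha,c)=(\gamma_p^{-1},15).
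\end{equation}
In particular, we recover Theorem~2.1 of \cite{EB12}.

\begin{theorem}\label{t:discrete}
If $0\le\lambda<\gamma_p$, then $L_p(\lambda)$ is semibounded and has compact resolvent.
\end{theorem}

\begin{proof}
By \eqref{compare} and Lemma~\ref{l:basic} we have $L_p(\lambda)\ge\frac15(1-\lambda/\gamma_p)(-\Delta+U)-15\lambda$ in the form sense. The operator $-\Delta+U$ has compact resolvent, because $U$ is continuous and tends to infinity \cite[Thm.~XIII.67]{RS}. The claim follows by the minimax principle.
\end{proof}

\subsection{The supercritical case}

The counterpart of this theorem, also due to \cite{EB12}, shows that $\alpha$ in \eqref{compare} cannot be smaller than $\gamma_p^{-1}$.

\begin{proposition}
If $\lambda>\gamma_p$, then $\inf\sigma(L_p(\lambda))=-\infty$.
\end{proposition}

\begin{proof}
Choose normalized $f\in C_0^\infty(\R)$ and $g\in C_0^\infty(0,1)$ with $\gamma:=\|f'\|^2+\int|t|^p|f|^2<\lambda$. The functions $u_R(x,y):=R^{q/4}f(R^{q/2}x)\,g(y-R)$ are normalized, and since $p-\frac{pq}2=q$,
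\[
Q_\lambda[u_R]\le R^q\big((1+R^{-1})^p\gamma-\lambda\big)+\|g'\|^2\to-\infty\qquad\text{as }R\to\infty.\qedhere
\]
\end{proof}

\section{Spectral estimates}\label{s:estimates}

Let $0\le\lambda<\gamma_p$. By mollification $\cD$ lies in the form domain of $L_p(\lambda)$, and it is a form core because it contains $C_0^\infty(\R^2)$. The eigenvalues, in increasing order and with multiplicity, are thus
\begin{equation}\label{minimax}
\lambda_{j,p}=\inf_{\substack{M\subset\cD\\ \dim M=j}}\ \max_{\substack{u\in M\\ \|u\|=1}}Q_\lambda[u].
\end{equation}
We shall compare them with the numbers
\[
e_j:=k_j^{p/(p+1)},\qquad\text{where}\quad k_j:=\frac j{1+\ln j}\ge1.
\]
As $e_j/j$ decreases and $1+t^p\le(1+t)^p\le2^p(1+t^p)$ for $t\ge0$, we have
\begin{equation}\label{sums}
\sum_{j=1}^Ne_j\ge\tfrac12Ne_N,\qquad\tfrac12\Phi_p(N)\le Ne_N\le\Phi_p(N).
\end{equation}

Both bounds use the following count. Given a real $K\ge1$, put
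\[
E:=K^{p/(p+1)},\qquad\Omega:=\{(x,y):\ |xy|^p<E,\ |x|^q<E,\ |y|^q<E\}.
\]
Since $1+\frac1p=\frac12+\frac1q$, in the coordinates $(X,Y)=\sqrt E\,(x,y)$ this set is the hyperbolic cross
\begin{equation}\label{cross}
|XY|<K,\qquad|X|<K,\qquad|Y|<K.
\end{equation}
By \emph{cells} we mean the open unit squares of the integer grid in these coordinates; in the original ones they have side $E^{-1/2}$. Let $n_-$ be the number of cells contained in $\Omega$, and $n_+$ the number of cells meeting $\Omega$. We count column by column in each quadrant. Using $\lfloor t\rfloor\ge t/2$ and $\lceil t\rceil\le2t$ for $t\ge1$, together with $\ln K\le\sum_{1\le m\le K}\frac1m\le1+\ln K$, we find
\begin{align}
n_-&=4\sum_{1\le m\le K}\lfloor K/m\rfloor\ge2K\ln K,\label{inner}\\
n_+&=4\lceil K\rceil+4\sum_{1\le m<K}\lceil K/m\rceil\le16K(1+\ln K).\label{outer}
\end{align}

\subsection{Lower bounds}

\begin{theorem}\label{t:lower}
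Let $p\ge1$, let $(\alpha,c)$ be either $(4,0)$ or $(\gamma_p^{-1},15)$, and let $0\le\lambda<\alpha^{-1}$. Then for all $j,N\ge1$,
\[
\lambda_{j,p}\ge\frac{1-\alpha\lambda}{192}\,e_j-c\lambda,\qquad
\sum_{j=1}^N\lambda_{j,p}\ge\frac{1-\alpha\lambda}{768}\,\frac{N^{(2p+1)/(p+1)}}{(1+\ln^pN)^{1/(p+1)}}-c\lambda N.
\]
\end{theorem}

\begin{proof}
The second inequality follows from the first and \eqref{sums}. By \eqref{compare} and \eqref{minimax} it suffices to find, in any $j$-dimensional subspace $M\subset\cD$, a unit vector $u$ with $Q[u]\ge e_j/192$.

Put $K:=k_j/16$. If $K<1$, then $e_j<16$ and any unit vector will do, since $Q[u]\ge\frac1{12}$ by Lemma~\ref{l:basic}. If $K\ge1$, then \eqref{outer} and $K<j$ give $n_+<k_j(1+\ln j)=j$. Hence some unit vector $u\in M$ has mean zero on every cell meeting $\Omega$. The first nonzero Neumann eigenvalue of a cell $S$ is $\pi^2E$, so $E\int_S|u|^2\le\int_S|\nabla u|^2$ for each of these cells. Outside $\Omega$ we have $E\le V+U$. Adding up and using Lemma~\ref{l:basic}, we obtain
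\[
E=E\|u\|^2\le\int\big(|\nabla u|^2+(V+U)|u|^2\big)\le5\,Q[u].
\]
As $E\ge e_j/16$, this gives $Q[u]\ge e_j/80$.
\end{proof}

\begin{remark}
The bounds only become weaker when $\alpha$ and $c$ are increased. Since $\gamma_p^{-1}\le4$, either case of the theorem implies Theorem~3.1 of \cite{EB12}, as well as its version in \cite{Ex20}, with $C_p=1/768$ for all $p$. The first case shows that the term linear in $N$ can be dropped there, and the second one covers the whole subcritical range.
\end{remark}

\subsection{Upper bounds}

The cells inside $\Omega$ give the opposite estimate, which is Theorem~3.2 of \cite{EB12} with $\widetilde C_p=42$.

\begin{theorem}\label{t:upper}
Let $p\ge1$ and $0\le\lambda<\gamma_p$. Then for all $j,N\ge1$,
\[
\lambda_{j,p}\le42\,e_j,\qquad\sum_{j=1}^N\lambda_{j,p}\le42\,\frac{N^{(2p+1)/(p+1)}}{(1+\ln^pN)^{1/(p+1)}}\,.
\]
\end{theorem}

\begin{proof}
This time put $K:=2k_j$. Then $K\ge2$, and $K\ge\sqrt j$ because $1+\ln j\le2\sqrt j$. Thus $2\ln K\ge\ln2+\frac12\ln j\ge\frac12(1+\ln j)$, and \eqref{inner} gives $n_-\ge j$.

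For each cell contained in $\Omega$ take the function equal to $\sin\pi X\sin\pi Y$ on that cell and to zero elsewhere. These functions belong to $\cD$ and live on disjoint cells, where $V<E$. Every unit vector $u$ in their span therefore satisfies
\[
Q_\lambda[u]\le Q[u]\le(2\pi^2+1)E\le42\,e_j.
\]
By \eqref{minimax} we get $\lambda_{j,p}\le42\,e_j$. The sum is at most $N\lambda_{N,p}$, and \eqref{sums} concludes the proof.
\end{proof}

\section{Horn-shaped regions}

The constants in the counting argument do not depend on $p$, and it also applies to the formal limit $p=\infty$. Let $D:=\{(x,y):|xy|<1\}$, and let $H_D(\lambda)$ be the operator associated with the form $\int_D(|\nabla u|^2-\lambda(x^2+y^2)|u|^2)$ on $H_0^1(D)$. The following statement contains Theorem~4.1 of \cite{EB12}, which is the lower bound for $\lambda<1$ with the factor $1-\lambda$.

\begin{theorem}
For $0\le\lambda<\pi^2/4$ the operator $H_D(\lambda)$ has compact resolvent, and its eigenvalues satisfy
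\[
\frac1{384}\Big(1-\frac{4\lambda}{\pi^2}\Big)\frac{N^2}{1+\ln N}\le\sum_{j=1}^N\lambda_j\le42\,\frac{N^2}{1+\ln N},\qquad N\ge1.
\]
\end{theorem}

\begin{proof}
Replace $\cD$ by $H_0^1(D)$, with functions extended by zero, and put $q=2$, $U=x^2+y^2$, $V=0$ and $Q[u]=\|\nabla u\|^2$. The section of $D$ at height $y\ne0$ is an interval of length $2/|y|$, whose lowest Dirichlet eigenvalue is $\pi^2y^2/4$. Together with the same fact for vertical sections this gives $\int U|u|^2\le\frac4{\pi^2}Q[u]$. The form of $H_D(\lambda)$ thus lies between $(1-4\lambda/\pi^2)Q$ and $Q$, so it is closed. Moreover, the first inequality of Lemma~\ref{l:basic} holds, and the second follows from it as before.

Now take $E=K$, $e_j=k_j$ and $\Omega=D\cap\{x^2<E,\ y^2<E\}$, which is again the cross \eqref{cross}. At each point outside $\Omega$ either $u=0$ or $U\ge E$. The proofs of Theorems~\ref{t:lower} and~\ref{t:upper} therefore apply and show that the minimax values obey
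\[
\frac1{192}\Big(1-\frac{4\lambda}{\pi^2}\Big)k_j\le\lambda_j\le42\,k_j.
\]
They tend to infinity, so the resolvent is compact. The bounds on the sums follow from $\sum_{j\le N}k_j\ge\frac12Nk_N$ and $\sum_{j\le N}\lambda_j\le N\lambda_N$.
\end{proof}

\begin{remark}
We have not optimized the numerical constants. The argument determines the order of growth of the eigenvalues, but not the exact asymptotic coefficient, for which we refer to \cite{Si83b} in the case $\lambda=0$.
\end{remark}

\end{document}
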